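# Exact Finite Size Scaling of Spin Glass Aging, and Recovery of the Grain Size Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spin glass grain stops aging when its correlation length reaches the grain size. Joh *et al.* argued qualitatively that this causes departures from $t/t_w$ and $\omega t$ scaling, and that these might reveal the size distribution $P(r)$. We obtain the whole crossover from aging to equilibrium exactly, in a continuum form of their barrier model and in Bouchaud's trap model. For every distribution containing finite grains, the effective aging exponent obeys $0<\mu<1$ at all waiting times and at all levels of the thermoremanent magnetization. The violation of $\omega t$ scaling is also calculated. The magnetization at a single value of $t/t_w$ determines $P(r)$ through an explicit formula. From the full set of curves, known to accuracy $\epsilon$, the optimal resolution is of order $1/\ln(1/\epsilon)$. The two models have the same bulk relaxation, but different leading finite size corrections.

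## I. Introduction

Aging in spin glasses is usually followed through the thermoremanent magnetization (TRM), measured a time $t$ after a waiting time $t_w$, or through the out-of-phase susceptibility $\chi''$. The field dependence of the TRM gives access to a growing correlation length $\xi(t_w,T)$ [1]. Joh, Orbach, Wood, Hammann and Vincent [2] proposed that several violations of scaling appear when $\xi$ reaches the size $r$ of a grain. They built on the interrupted aging picture of Bouchaud, Vincent and Hammann [3]. Their argument treats each grain as either infinite or fully equilibrated. It gives neither a relaxation function nor an inversion formula for $P(r)$.

Parts of the problem have been treated elsewhere. Bouchaud and Dean [4] discussed the limiting regimes of a finite trap model. Bovier and Faggionato [5] gave spectral formulas for a fixed set of traps. Fontes and Mathieu [6] constructed the limit of that model on the equilibration time scale, the K-process, and proved that it ages at short times. Ultrametric diffusion was solved by Ogielski and Stein [7], and its first-return problem on an infinite tree by Avetisov *et al.* [8]. Most recently, Christiansen *et al.* [9] showed by data collapse that finite spherical and Ising ferromagnets mimic subaging. To our knowledge, no earlier work gives the crossover functions found here, proves subaging for an arbitrary $P(r)$, or shows that $P(r)$ can be recovered.

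This paper supplies these results for two standard phase space models. They are exact statements about those models, not about a microscopic Hamiltonian, and no data are fitted. Sec. II defines the models, and Sec. III recalls the observations. Sec. IV gives the solutions and their consequences, Sec. V treats the inverse problem, and Sec. VI concludes. The proofs are in the Appendix.

## II. Description of the Models

With the growth law $\xi=(t_w/\tau_0)^{1/z}$ of Ref. 2, where $1/z=0.153\,T/T_g$, a grain of size $r$ has the ergodic time

$$t_e=\tau_0r^z. \tag{1}$$

Both models are taken in the limit $t,t_w,t_e\gg\tau_0$, with arbitrary ratios

$$\theta=t/t_w,\qquad s=t_w/t_e .$$

Each has one exponent $0<x<1$. We write $b=1-x$ and $c_x=\sin(\pi x)/\pi$. The normalized aging part of the TRM of a grain is $F(t,t_w;t_e)$. The letter $X$ always denotes an independent exponential variable of unit mean.

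**(a) Barrier model**

Ref. 2 describes this model verbally, and we fix its rates as follows. A barrier $\Delta$ is labeled by its activation time $\sigma=\tau_0e^{\Delta/k_BT}$. The states form an ultrametric space. The number of states reachable without crossing a barrier above $\sigma$ is proportional to $\min(\sigma,t_e)^b$. This is the continuum form of a finite tree with constant branching and equally spaced barriers.

Thermal kicks of strength in $d\sigma$ arrive at the Poisson rate $d\sigma/\sigma^2$, so that kicks exceeding $\sigma$ have the Arrhenius rate $1/\sigma$. Each kick spreads the system uniformly over the states it makes reachable.

Let $\tau$ be the barrier between the current state and the initial one, so that $\tau=0$ at the quench. By ultrametricity, a kick with $\sigma\le\tau$ leaves $\tau$ unchanged. A stronger kick gives

$$\tau\to\min(\sigma,t_e)\,V^{1/b}, \tag{2}$$

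with $V$ uniform on $(0,1)$. As in Ref. 2, cutting the field turns the states with $\tau<\tau_z$ into a sink. We define $F$ as the probability of avoiding the sink throughout $[t_w,t_w+t]$. Because $\tau_z$ is microscopic, we let $\tau_z\to0$.

**(b) Trap model**

In the trap model [3,10], the system stays in trap $i$ for an exponential time of mean $\tau_i$, and then chooses a trap at random. The magnetization is lost at the first escape after $t_w$.

We use the scaling limit of Ref. 6. The $\tau_i$ form a Poisson process of intensity

$$\nu(d\tau)=\frac{x\,t_e^x}{\Gamma(b)}\,\tau^{-1-x}d\tau . \tag{3}$$

Each trap is visited at unit Poisson rate in an auxiliary time $\lambda$. Physical time is the accumulated duration of the visits. The $\tau_i$ are quenched, so returns to the same trap are included. A sample contains many grains, and therefore $F=\mathbb E\,e^{-t/\tau}$, where $\tau$ belongs to the trap occupied at $t_w$ and the average includes the disorder.

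**(c) The sample**

Brackets denote the average over $P(r)$, weighted by the contribution of each size to the magnetization. We assume that sizes are bounded below and that some grains are finite. A fraction may have $r=\infty$. The low field TRM is $M(t,t_w)=\langle F\rangle$.

Following Ref. 2, a field change $H$ lowers all barriers of a grain by $E_z=N_s\chi_{fc}H^2$, so that

$$M_H(t,t_w)=\big\langle F(te^{E_z/k_BT},t_w;t_e)\big\rangle . \tag{4}$$

We require only that $N_s(t_w,r)$ be positive, bounded in $r$, and nondecreasing in $t_w$. The choice $N_s=\min(\xi,r)^3$ of Ref. 2 qualifies.

In both models the TRM is a mixture of exponentials in $t$. We obtain the aging part of $\chi''$ by the usual quasistatic rule for $\omega t_w\gg1$, which replaces each $e^{-t/\tau}$ by $\chi_0\,\omega\tau/(1+\omega^2\tau^2)$.

## III. Experimental Status of the Lack of Scaling

Three observations were attributed to finite size in Ref. 2.

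1. Older samples relax faster when the TRM is plotted against $t/t_w$. The curves are commonly collapsed with an exponent $\mu$ near $0.9$ [9,11].
2. At fixed large $\omega t$, the jump in $\chi''$ after a field change is greater at lower frequency [12].
3. The logarithm of the effective waiting time is linear in $H^2$ only at small fields [1].

Competing explanations have since emerged. The cooling protocol affects $\mu$ strongly in CuMn [13], though much less in other materials [14]. A nonquadratic field dependence occurs in single crystals [15]. Kenning *et al.* [16] report no difference between single crystal and polycrystalline CuMn. Deciding whether grains matter in a given sample therefore requires quantitative predictions.

## IV. Finite Size and the Departures from Scaling

**(a) The relaxation functions**

**Result 1.** *In the barrier model, in units where $t_e=1$,*

$$F=\int_0^{t_w}u(y)\,n(t_w+t-y)\,dy,\qquad u(y)=1+b\int_1^\infty a^{b-1}e^{-ay}da, \tag{5}$$

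*where $n$ has the Laplace transform $1/\Psi(p)$, with*

$$\Psi(p)=1+b\int_1^\infty\frac{p\,a^{b-1}}{p+a}\,da={}_2F_1(1,-b;x;-p). \tag{6}$$

For the trap model, define

$$\Phi(\lambda)={}_1F_1(x;1;\lambda),\qquad \varphi(\lambda)=\Gamma(1+x)\int_0^\lambda e^{-y}\Phi(y)\,dy .$$

Let $B$ have the density $c_xv^{x-1}(1-v)^{-x}$ on $(0,1)$. Let $U>0$ be independent of $B$, with

$$\mathbb E\,U^q=\frac{\Gamma(1+x)\,\Gamma(2+q/x)}{\Gamma(1+x+q)},\qquad \operatorname{Re}q>-2x. \tag{7}$$

For $x=1/2$, $U$ is exponential with mean 4.

**Result 2.** *In the trap model,*

$$F=\mathbb E\left[\zeta^x\,\frac{\Phi(\zeta\lambda)}{\Phi(\lambda)}\right],\qquad \zeta=\frac{1-B}{1+\theta-B},\qquad \varphi(\lambda)=(sBU)^x. \tag{8}$$

As $s\to0$, both solutions reduce to the known arcsine law [4],

$$\Pi(\theta)=c_x\int_0^1v^{x-1}(1+\theta-v)^{-x}dv . \tag{9}$$

As $t_w\to\infty$ at fixed $t$, they tend to

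$$F_{eq}(t)=\operatorname{Prob}(t_eY>t). \tag{10}$$

In the barrier model $Y$ has the density $n$. In the trap model $Y=X(1-B)/(BU)$, which agrees with the size-biased sampling formula of Perman, Pitman and Yor [17].

**(b) Lack of $t/t_w$ scaling**

Let $t_\ell(t_w)$ be the time at which $M$ falls to the level $\ell\in(0,1)$. For $t_w'>t_w$, define

$$\mu=\frac{\ln[t_\ell(t_w')/t_\ell(t_w)]}{\ln(t_w'/t_w)} . \tag{11}$$

**Result 3.** *The following hold in both models, for every $P(r)$ allowed in Sec. II.*

*(i) At fixed $t>0$, $M$ increases strictly with $t_w$.*

*(ii) At fixed $\theta>0$, $M$ decreases strictly with $t_w$. So does $M_H$, for every $H$.*

*(iii) For all $\ell$, $t_w$ and $t_w'$, one has $0<\mu<1$.*

*(iv) For no $\mu<1$, and on no interval of waiting times, is $M$ exactly a function of $t/t_w^\mu$ alone, or of $(t+t_w)^{1-\mu}-t_w^{1-\mu}$ alone.*

Finite size thus always produces apparent subaging, and the usual collapse can only be approximate. The next result gives the magnitude of the effect.

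**Result 4.** *In the barrier model, $0<\Pi-M\le\langle(t+t_w)/t_e\rangle$. As $t_w\to0$ at fixed $\theta$,*

$$\Pi-M\simeq\frac{c_x\langle s^{1+b}\rangle}{1+b}\int_0^1\left[\frac{v^{-b}(1+\theta-v)^{2b}}{\Gamma(x)\Gamma(1+2b)}-\frac{v\,(1+\theta-v)^{-x}}{\Gamma(b)}\right]dv. \tag{12}$$

*In the trap model, $0<\Pi-M\le2\Pi\,\langle s^x\rangle/\Gamma(1+2x)$. In the same limit,*

$$\Pi-M\simeq\frac{c_x\langle s^x\rangle}{\Gamma(1+2x)}\,\frac{\theta^{b}}{1+\theta}\;{}_2F_1\!\Big(x,1;1+2x;\frac1{1+\theta}\Big). \tag{13}$$

At this order the size distribution enters through one moment, and the dependence on $\theta$ is fixed by $x$. The correction (12) grows as $\theta^{2b}$ at large $\theta$, whereas (13) decays as $\theta^{-x}$. Finite size therefore separates two models whose bulk curves are identical.

**(c) Lack of $\omega t$ scaling**

Define

$$\Lambda(s)=\frac{\mathbb E\max(s,X)^b}{\Gamma(1+b)}\quad\text{(barrier)},\qquad \Lambda(s)=\mathbb E\,\frac{e^{\lambda}}{\Phi(\lambda)}\quad\text{(trap)}, \tag{14}$$

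where now $\varphi(\lambda)=(sU)^x$. Both functions increase strictly from $\Lambda(0)=1$.

**Result 5.** *At age $t_1$, as $\omega\to\infty$,*

$$\chi''\simeq A_0(\omega t_1)^{-b}\,\langle\Lambda(t_1/t_e)\rangle,\qquad A_0=\chi_0\frac{\sin(\pi b/2)}{\Gamma(x)}. \tag{15}$$

*A field change at $t_1$ produces the jump*

$$\Delta\chi''\simeq A_0(\omega t_1)^{-b}\,\big\langle\Lambda(t_1/t_e)\,(e^{bE_z/k_BT}-1)\big\rangle. \tag{16}$$

At fixed $\omega t_1$, the right side of Eq. (16) increases strictly with $t_1$, even if $E_z$ is constant. This is the observed trend. The Appendix of Ref. 2 corresponds to the approximation $\Lambda=\max(1,s)^b$.

**(d) The $H^2$ dependence**

Each $F$ falls monotonically from 1 to 0, and Eq. (4) translates it by $E_z/k_BT$ along the $\ln t$ axis. Hence

$$\int_0^\infty(M-M_H)\,\frac{dt}{t}=\frac{\langle N_s\rangle\chi_{fc}H^2}{k_BT}. \tag{17}$$

This area is exactly quadratic in $H$ for every $P(r)$. A size distribution can therefore bend the field dependence of the peak in the relaxation rate only by changing the shape of the curve. We do not derive such a bend. A nonquadratic area would exclude this explanation.

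## V. Determination of $P(r)$ and Key Experiments

**(a) Inversion**

For one grain, $F(\theta s,s;1)/\Pi(\theta)$ decreases from 1 to 0 as $s$ increases. It is thus the survival function of a random variable $R_\theta$, and

$$M(\theta t_w,t_w)/\Pi(\theta)=\operatorname{Prob}(t_eR_\theta>t_w). \tag{18}$$

The relative departure from scaling is the cumulative distribution of ergodic times, blurred by a known independent factor. The blur can be removed.

**Result 6.** *Fix either model, $x$, and any $\theta>0$. For $0<\operatorname{Re}q<x$,*

$$\int_0^\infty\big[\Pi(\theta)-M(\theta t_w,t_w)\big]\frac{dt_w}{t_w^{1+q}}=K_\theta(q)\,\tau_0^{-q}\,\langle r^{-zq}\rangle, \tag{19}$$

*where*

$$K_\theta(q)=\int_0^\infty[\Pi(\theta)-F(\theta s,s;1)]\,s^{-1-q}ds$$

*is positive for real $q$. The values of $M(\theta t_w,t_w)$ on any open interval of waiting times determine $P(r)$ uniquely.*

Ref. 2 proposed reading the smallest grain size from the waiting time at which scaling first fails. By Result 4 there is no sharp threshold. The onset instead measures a negative moment of $r$.

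**(b) Resolution**

Suppose that $\ln t_e$ lies in a fixed bounded interval $I$ of positive length. For two distributions $P$ and $Q$, let $d(P,Q)$ be the Wasserstein distance between their laws of $\ln t_e$. This is the largest difference between the two averages of a 1-Lipschitz function of $\ln t_e$. Let $\Omega(\epsilon)$ be the supremum of $d(P,Q)$ over pairs whose TRM curves differ by at most $\epsilon$ for all $t$ and $t_w$.

**Result 7.** *In each model there are positive constants $C_1,C_2$, depending only on $x$ and $I$, such that for small $\epsilon$*

$$\frac{C_1}{\ln(1/\epsilon)}\le\Omega(\epsilon)\le\frac{C_2}{\ln(1/\epsilon)}. \tag{20}$$

The lower bound limits every method of analyzing these curves. The upper bound uses waiting times long compared with $t_e$. By Eq. (1), the error in $\ln r$ is smaller by the factor $z$. Logarithmic rates of this kind are familiar from statistical deconvolution [18], and our proof adapts those methods.

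**(c) Experimental tests**

Four tests follow.

1. The aging parts of TRM curves plotted against $t/t_w$ must never cross.
2. Eq. (19) must return the same $P(r)$ for every $\theta$, and this $P(r)$ must reproduce Eq. (15).
3. When $P(r)$ is known from microscopy, Result 4 bounds the subaging that grains can cause.
4. The area in Eq. (17) must remain quadratic above the field at which the peak position breaks away.

## VI. Conclusion

We have solved the crossover from aging to equilibrium in the barrier and trap models. In both, any distribution of finite grains produces apparent subaging and enhances the jump in $\chi''$, as anticipated qualitatively in Ref. 2. The size distribution is uniquely determined by the TRM, with logarithmic resolution. Whether grains cause the subaging of a particular material remains an experimental question, to which the tests of Sec. V apply.

## Appendix

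Below, $C$ denotes constants that may change from line to line. Scale invariance of Eqs. (2) and (3) implies that $F$ depends only on $t/t_e$ and $t_w/t_e$.

### 1. Solution of the barrier model

Set $t_e=1$. The strongest kick up to time $y$ is distributed as $y/X$. It leaves the system uniformly distributed within the barrier $\min(1,y/X)$, and weaker kicks preserve this distribution. The probability that $\tau<\tau_z$ at time $y$ is therefore

$$u_z(y)=\mathbb E\min\{1,\ \tau_z^b\max(1,X/y)^b\}.$$

As $\tau_z\to0$, the function $\tau_z^{-b}u_z$ increases to $\mathbb E\max(1,X/y)^b=u(y)$. The Laplace transform of $u$ is $\Psi(p)/p$.

Eq. (6) shows that $\Psi$ is a complete Bernstein function. The reciprocal of such a function is a Stieltjes function (Ref. 19, Theorem 7.3). Since $\Psi(0)=1$ and $\Psi(\infty)=\infty$, there is a probability measure $\varrho$ on $(0,\infty)$ with

$$\frac1{\Psi(p)}=\int\frac{a\,\varrho(da)}{p+a},\qquad n(y)=\int ae^{-ay}\varrho(da). \tag{A1}$$

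The rate and destination of a jump out of the region $\tau<\tau_z$ do not depend on the position inside it. Let $n_z(y)$ be the exit rate times the probability that the ensuing excursion lasts longer than $y$. Decomposing on the last exit before $t_w$ gives

$$F_z(t,t_w)=\int_0^{t_w}u_z(y)\,n_z(t_w+t-y)\,dy. \tag{A2}$$

At $t=0$ the left side is $1-u_z(t_w)$. The Laplace transforms therefore obey $\hat n_z=1/(p\hat u_z)-1$, and $\tau_z^b\hat n_z\to1/\Psi$. Because $n_z$ is monotone and $n$ is continuous, the continuity theorem for Laplace transforms [20] gives $\tau_z^bn_z\to n$ pointwise. For $t>0$, dominated convergence in Eq. (A2) proves Result 1.

The convolution of $u$ and $n$ equals 1. By Eq. (A1), $F$ is then a normalized mixture of exponentials in $t$.

For an infinite grain, the same steps give

$$u=\Gamma(1+b)y^{-b},\qquad \Psi=Ap^b,\qquad n=\frac{y^{b-1}}{A\Gamma(b)},$$

where $A=\Gamma(1+b)\Gamma(x)=b/c_x$. This yields Eq. (9).

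For a finite grain, $\Psi$ is analytic off $(-\infty,-1]$ and increases from $-\infty$ to 1 on $(-1,0]$. It therefore has one simple zero $-a_0$ on that interval. Thus $\varrho$ consists of an atom of weight $w_0>0$ at $a_0<1$ and a remainder on $[1,\infty)$. In particular, $n$ decays exponentially. Since $u(\infty)=1$, Eq. (5) tends to $\int_t^\infty n(y)\,dy$ as $t_w\to\infty$, which is Eq. (10).

### 2. Solution of the trap model

The physical time is $\mathcal T(\lambda)=\sum_i\tau_iG_i(\lambda)$. Each $G_i(\lambda)$ is a sum of a Poisson number, of mean $\lambda$, of unit exponentials. Hence

$$\mathbb E\,G(\lambda)^x=e^{-\lambda}\sum_{m\ge1}\frac{\lambda^m}{m!}\frac{\Gamma(m+x)}{\Gamma(m)}.$$

Its derivative is

$$x\,e^{-\lambda}\sum_{m\ge0}\frac{\Gamma(m+x)\lambda^m}{(m!)^2}=\Gamma(1+x)e^{-\lambda}\Phi(\lambda).$$

So $\mathbb E\,G^x=\varphi(\lambda)$. The law of large numbers gives $\varphi(\lambda)\simeq\lambda^x$ at large $\lambda$.

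The Laplace functional of the Poisson process (3) gives $\mathbb E\,e^{-p\mathcal T(\lambda)}=\exp[-(pt_e)^x\varphi(\lambda)]$. At each fixed $\lambda$, therefore,

$$\mathcal T(\lambda)\overset{d}{=}t_e\,\varphi(\lambda)^{1/x}Z,\qquad \mathbb E\,e^{-pZ}=e^{-p^x}. \tag{A3}$$

The stable variable $Z$ has the moments $\mathbb E\,Z^{-q}=\Gamma(1+q/x)/\Gamma(1+q)$ for $\operatorname{Re}q>-x$.

We now use the Mecke formula [21]. It states that an expected sum over the points of a Poisson process is an integral over the intensity, with the other points forming an independent copy of the process. Apply it first to the traps and then to the visits of the selected trap. For $f\ge0$, the trap occupied at $t_w$ satisfies

$$\mathbb Ef(\tau)=\int\!\nu(d\tau)f(\tau)\int_0^\infty\!d\lambda\ \operatorname{Prob}\big[\mathcal T+\tau G<t_w<\mathcal T+\tau(G+X)\big],$$

where $\mathcal T(\lambda)$, $G(\lambda)$ and $X$ are independent.

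Condition on $\mathcal T=y<t_w$, and put $w=(t_w-y)/\tau$. Then

$$\nu(d\tau)=\frac{t_e^x(t_w-y)^{-x}}{\Gamma(b)}\,xw^{x-1}dw.$$

Given $m$ earlier visits, the event $G<w<G+X$ has probability $e^{-w}w^m/m!$. Summing over $m$,

$$xw^{x-1}e^{-\lambda-w}\sum_m\frac{(\lambda w)^m}{(m!)^2}=\varphi'(\lambda)\sum_m\pi_\lambda(m)\frac{w^{x+m-1}e^{-w}}{\Gamma(x+m)}, \tag{A4}$$

where

$$\pi_\lambda(m)=\frac{\Gamma(x+m)\,\lambda^m}{\Gamma(x)\,(m!)^2\,\Phi(\lambda)}$$

is a probability distribution.

Next insert Eq. (A3), and change variables from $\lambda$ to $y$ at fixed $Z$:

$$\varphi'(\lambda)\,d\lambda=x\,y^{x-1}t_e^{-x}Z^{-x}dy.$$

The factor $\Gamma(1+x)Z^{-x}$ defines a new probability law for $Z$, under which $U=1/Z$ satisfies Eq. (7). With $y=vt_w$, the remaining weight is $c_xv^{x-1}(1-v)^{-x}dv$, which is the law of $B$.

The total mass is one, so $t_w$ almost surely lies strictly inside a visit. We have shown that

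$$\tau\overset{d}{=}\frac{t_w(1-B)}{W}. \tag{A5}$$

Here $\varphi(\lambda)=(sBU)^x$, the integer $m$ is drawn from $\pi_\lambda$, and $W$ is a gamma variable of shape $x+m$.

Averaging $e^{-t/\tau}$ over $W$ gives $\zeta^{x+m}$. Averaging over $m$ proves Result 2.

As $s\to0$, $F\to\mathbb E\,\zeta^x=\Pi$. As $t_w\to\infty$ at fixed $t$, we have $\zeta\to1$ and $(1-\zeta)\lambda\to tBU/[t_e(1-B)]$. Eq. (10) then follows from $\Phi(\lambda)\simeq e^\lambda\lambda^{-b}/\Gamma(x)$.

### 3. Proof of Result 3

We first show that $F$ is nondecreasing in $t_e$ and in $t_w$.

*Barrier model.* Drive two copies, with $t_e\le t_e'$ and $\tau\le\tau'$, by the same kicks and the same variables $V$. There are three cases.

- A kick with $\sigma\le\tau$ moves neither copy.
- A kick with $\tau<\sigma\le\tau'$ moves only the first, to a value at most $\sigma\le\tau'$.
- A kick with $\sigma>\tau'$ moves both, and Eq. (2) preserves their order.

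The second copy thus avoids the sink whenever the first does. This proves monotonicity in $t_e$. Starting the second copy earlier proves monotonicity in $t_w$.

*Trap model.* The ratio $\Phi(\zeta\lambda)/\Phi(\lambda)$ is the mean of $\zeta^m$ under $\pi_\lambda$. Its derivative with respect to $\ln\lambda$ is the covariance of $m$ and $\zeta^m$, which is negative. Since $\lambda$ decreases as $t_e$ increases, $F$ increases with $t_e$.

For the dependence on $t_w$, retain the $N$ deepest traps, with rates $a_i=1/\tau_i$. Their occupations obey

$$\dot p_i=-a_ip_i+J/N,\qquad J=\sum_ia_ip_i,\qquad p_i(0)=1/N.$$

Let $D=\operatorname{diag}(a_i)$ and $h=D^{1/2}\mathbf 1$, and let $L=D^{1/2}(\mathrm{Id}-\mathbf 1\mathbf 1^T/N)D^{1/2}$. The matrix $L$ is positive semidefinite, so $J(y)=h^Te^{-yL}h/N$ is nonincreasing. Differentiating the master equation and solving for $\dot p_i$ gives

$$Ne^{a_it_w}\dot p_i(t_w)=J(0)-a_i+\int_0^{t_w}e^{a_iy}\dot J(y)\,dy .$$

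The right side decreases with $a_i$. Hence there is a rate $a_*$ such that $\dot p_i\ge0$ for $a_i<a_*$ and $\dot p_i\le0$ for $a_i>a_*$. Since $\sum_i\dot p_i=0$,

$$\partial_{t_w}\sum_ip_ie^{-a_it}=\sum_i\dot p_i\,(e^{-a_it}-e^{-a_*t})\ge0.$$

As $N\to\infty$, the truncated clock converges to $\mathcal T$. Because $t_w$ lies strictly inside a visit, the occupied trap eventually agrees with that of the full model. Monotonicity survives this limit and the disorder average.

*Analyticity.* There are $\eta>0$ and $C$, independent of $t_e$, such that

$$F\text{ is analytic and }|F|\le C\quad\text{for }|\arg t|,\ |\arg t_w|<\eta . \tag{A6}$$

In the barrier model, put $y=vt_w$ in Eq. (5). Both $u$ and $n$ are Laplace transforms of positive measures. So $F$ is analytic when $t$ and $t_w$ have positive real parts, and

$$|F(t,t_w)|\le\frac{|t_w|}{\operatorname{Re}t_w}\,F(\operatorname{Re}t,\operatorname{Re}t_w).$$

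In the trap model, Eq. (A5) gives $F=\int g(\theta,y)\,\rho(y-\ln s)\,dy$. Here $\rho$ is the density of $\ln U$, and $g$ is the mean of $e^{-\theta W/(1-B)}$ given $\ln(sU)=y$. For $\operatorname{Re}\theta>0$, $g$ is analytic in $\theta$ and $|g|\le1$.

On the lines $q=\pm x+ik$, Stirling's formula bounds Eq. (7) by a power of $1+|k|$ times $e^{-\pi b|k|/(2x)}$. Choose $\eta<\min(\pi/4,\ \pi b/(2x))$. Inversion along these lines shows that $\rho$ is analytic for $|\operatorname{Im}y|\le\eta$, with $|\rho(y)|\le Ce^{-x|\operatorname{Re}y|}$. This proves Eq. (A6). Because the bound is uniform in $t_e$, the statement also holds for $M$.

*Strict inequalities.* A monotone analytic function is either constant or strictly monotone.

At fixed $t$, we have $0<M\le\Pi(t/t_w)$, and the upper bound vanishes as $t_w\to0$. So $M$ is not constant, which proves (i).

At fixed $\theta$, scale invariance makes an increase of $t_w$ equivalent to a decrease of $t_e$. For a finite grain, $F$ therefore decreases from $\Pi(\theta)$. It tends to zero, since $F\le F_{eq}(\theta t_w)$, so the decrease is strict. In a field, apply this at the fixed ratio $\theta e^{E_z/k_BT}$. Any growth of $E_z$ with $t_w$ lowers $F$ further. This proves (ii).

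Statements (i) and (ii) give $1<t_\ell(t_w')/t_\ell(t_w)<t_w'/t_w$, which is (iii).

An exact collapse would make $M$ constant along a piece of a level curve of the scaling variable. By analyticity, $M$ would be constant along the whole curve. For either variable, $t/t_w\to\infty$ along that curve as $t_w\to0$, so $M\le\Pi\to0$. This contradicts $M>0$ and proves (iv).

### 4. Proof of Result 4

Strict positivity of $\Pi-M$ follows from Result 3(ii).

In the barrier model, coupled finite and infinite grains coincide until the first kick with $\sigma>t_e$. Such kicks have rate $1/t_e$, which gives the upper bound.

For $t_e=1$ and $|p|>1$,

$$\Psi(p)=Ap^b+b\sum_{m\ge1}\frac{(-1)^{m-1}}{m+b}\,p^{-m}.$$

At large $|p|$, $1/\Psi$ is thus $p^{-b}$ times a convergent double series in $p^{-1-b}$ and $p^{-1}$. Inverting term by term, and expanding $u$ directly, gives

$$n(y)=\frac{y^{b-1}}{A\Gamma(b)}-\frac{b\,y^{2b}}{(1+b)A^2\Gamma(1+2b)}+O(y^{1+2b}), \tag{A7}$$

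$$u(y)=\Gamma(1+b)y^{-b}+\frac{b\,y}{1+b}+O(y^2).$$

Substitution in Eq. (5) yields Eq. (12). The errors are uniform over the grains because $t_e$ is bounded below.

In the trap model, $\Phi(\lambda)=\mathbb E\,e^{\lambda B}$ at fixed $\lambda$, so $1\le\Phi\le e^\lambda$. Therefore

$$1-\frac{\Phi(\zeta\lambda)}{\Phi(\lambda)}\le1-e^{-\lambda}\le\frac{\varphi(\lambda)}{\Gamma(1+x)}\le\frac{(sU)^x}{\Gamma(1+x)}.$$

The upper bound follows from $\mathbb E\,U^x=2\Gamma(1+x)/\Gamma(1+2x)$ and the independence of $B$ and $U$.

As $s\to0$, the left side is asymptotic to $x(1-\zeta)(sBU)^x/\Gamma(1+x)$. Dominated convergence gives

$$\Pi-M\simeq\frac{c_x\langle s^x\rangle\,\theta}{\Gamma(2x)}\int_0^1v^{2x-1}(1+\theta-v)^{-1-x}dv.$$

The integral equals

$$\frac{(1+\theta)^{-1-x}}{2x}\,{}_2F_1\!\Big(1+x,2x;1+2x;\frac1{1+\theta}\Big).$$

Euler's transformation turns this into Eq. (13).

### 5. Proof of Result 5

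We first show that, as $\theta\to0$,

$$1-F\simeq(c_x/b)\,\Lambda(s)\,\theta^b. \tag{A8}$$

In the barrier model, $1-F=\int_0^tu(t_w+t-y)\,n(y)\,dy$. Eq. (A8) follows from Eq. (A7) and $u(s)=\Gamma(1+b)s^{-b}\Lambda(s)$.

In the trap model, $1-F=\mathbb E[1-e^{-\theta W/(1-B)}]$. We have $\mathbb E[W|\lambda]=x+\lambda\Phi'/\Phi\le x+\lambda$ and $\lambda\le C(1+sU)$. Thus $\mathbb E[W|B]$ is bounded, and the region $B<1/2$ contributes $O(\theta)$.

In the remaining region put $1-B=\theta y$. After extracting $\theta^b$, the integrand is dominated by $Cy^{-x}\min(1,1/y)$. Hence

$$\theta^{-b}(1-F)\to c_x\,\mathbb E\int_0^\infty y^{-x}(1-e^{-W/y})\,dy=\frac{c_x\Gamma(x)}{b}\,\mathbb E\,W^b,$$

with $W$ taken at $B=1$. Eq. (A4) gives $\mathbb E[W^b|\lambda]=e^\lambda/[\Gamma(x)\Phi(\lambda)]$, which proves Eq. (A8). This $\Lambda$ increases strictly because $e^{-\lambda}\Phi(\lambda)=\mathbb E\,e^{-\lambda(1-B)}$ decreases strictly in $\lambda$.

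The lower bound on $t_e$ and the upper bound on $E_z$ provide a dominating function, so Eq. (A8) may be averaged over $P(r)$:

$$1-M_H\simeq Kt^b,\qquad K=(c_x/b)\,t_1^{-b}\,\langle\Lambda\, e^{bE_z/k_BT}\rangle .$$

By Karamata's Tauberian theorem [20], this is equivalent to $\operatorname{Prob}(\tau<y)\simeq Ky^b/\Gamma(x)$ as $y\to0$, where $\tau$ now denotes the relaxation time in the mixture. Integration by parts and dominated convergence give

$$\chi''\simeq\frac{\chi_0Kb}{\Gamma(x)\,\omega^{b}}\int_0^\infty\frac{y^b\,dy}{1+y^2}=\frac{\pi\chi_0Kb}{2\Gamma(x)\cos(\pi b/2)\,\omega^b}.$$

Setting $H=0$ gives Eq. (15), and subtraction gives Eq. (16).

### 6. Proof of Results 6 and 7

By Result 4, $0<\Pi-F(\theta s,s;1)\le\min(1,Cs^x)$ in both models, with $C$ depending on $\theta$ and $x$. So $K_\theta(q)$ converges in the stated strip. Fubini's theorem and the substitution $t_w=st_e$ give Eq. (19).

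By Eq. (A6), data on an interval determine $M(\theta t_w,t_w)$ for all $t_w$. Eq. (19) then gives the Laplace transform of the law of $\ln t_e$ for $0<q<x$. This fixes the distribution of the finite grains. The missing mass is the fraction with $r=\infty$. Result 6 follows.

*Lower bound in Eq. (20).* By Eq. (A6) and scale invariance, $f(y)=F(t,t_w;e^y)$ is analytic and bounded for $|\operatorname{Im}y|<\eta$. Cauchy's estimate gives $|f^{(m)}|\le C\,m!/\eta^m$, uniformly in $t$ and $t_w$.

Let $y_0$ be the left end of $I$, and put $\delta=\min(\eta,|I|)/m$. For $0\le j\le m$, place the mass $2^{1-m}\binom mj$ at $y_0+j\delta$. Assign even $j$ to $P$ and odd $j$ to $Q$. Both are probability distributions, and $d(P,Q)\ge\delta$.

The difference of the two TRM curves is $2^{1-m}$ times an $m$th finite difference of $f$. Hence

$$|M_P-M_Q|\le2^{1-m}C\,m!\,(\delta/\eta)^m\le2^{1-m}C.$$

Taking $m=\lceil\log_2(2C/\epsilon)\rceil$ proves the lower bound.

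*Upper bound in Eq. (20).* In each model there is a $c>0$ such that

$$\mathbb E\,Y^{2c}<\infty,\qquad|\mathbb E\,Y^{c+ik}|\ge e^{-C(1+|k|)}\quad\text{for all real }k. \tag{A9}$$

In the barrier model, $\mathbb E\,Y^q=\Gamma(1+q)\int a^{-q}\varrho(da)$. On $\operatorname{Re}q=c$, the integral has modulus at least $w_0a_0^{-c}-1$, which is positive for large $c$. In the trap model,

$$\mathbb E\,Y^q=c_x\,\Gamma(1+q)\,\Gamma(b+q)\,\Gamma(x-q)\;\mathbb E\,U^{-q},$$

which has no zeros on $\operatorname{Re}q=c=x/3$. Stirling's formula gives Eq. (A9) in both cases.

Now suppose $|M_P-M_Q|\le\epsilon$, and let $t_w\to\infty$. By Eq. (10) and Markov's inequality, the limiting difference $\Delta M(t)$ obeys $|\Delta M|\le\min(\epsilon,Ct^{-2c})$. Also,

$$q\int_0^\infty t^{q-1}\Delta M(t)\,dt=\mathbb E\,Y^q\int e^{qy}\,d(P-Q),\qquad y=\ln t_e.$$

On $q=c+ik$, the left side has modulus at most $C|q|\sqrt\epsilon$. Eq. (A9) then gives

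$$\Big|\int e^{(c+ik)y}\,d(P-Q)\Big|\le C\sqrt\epsilon\,e^{C|k|}. \tag{A10}$$

Let $f$ now be any 1-Lipschitz function on $I$ with $f(y_0)=0$. Extend $g=e^{-cy}f$ to a compactly supported function whose Lipschitz constant and $L^1$ norm are bounded in terms of $c$ and $I$. Convolve $g$ with a probability density that has first absolute moment $C/\kappa$ and Fourier transform supported in $[-\kappa,\kappa]$. This changes $g$ by at most $C/\kappa$. Applying Fourier inversion and Eq. (A10) to the smoothed function gives

$$\Big|\int f\,d(P-Q)\Big|\le\frac C\kappa+C\kappa\sqrt\epsilon\,e^{C\kappa}.$$

Choosing $\kappa$ to be a sufficiently small multiple of $\ln(1/\epsilon)$ proves the upper bound.
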